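# Exact theory of enhanced Bose–Einstein condensation in thin films, and the largest possible enhancement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the ideal Bose gas in hard-wall films of nonuniform thickness, starting from the Schrödinger equation. For any slowly varying profile of maximal thickness $L$, the critical temperature is obtained exactly at all $L$. Under strong confinement $T_c\sim L^{-\alpha}$, and every exponent $0<\alpha<2$ occurs. The law $T_c\sim L^{-1/2}$, proposed earlier from a momentum cutoff, is the case of a smooth lens, while a cone gives $T_c\sim L^{-1}$. A macroscopically flat film with arbitrarily shallow random dimples reaches $T_c\sim L^{-2}/\ln^2(1/nL^3)$ at density $n$. We also find the exact supremum of $T_c$ over slowly varying films of given mean thickness, which shows that the exponent $2$ cannot be exceeded. All prefactors are explicit. For dilute hard spheres, the same power laws govern the onset of quasi-condensation.

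## I. Introduction

A uniform ideal Bose gas condenses at $k_BT_{c,\infty}=(2\pi\hbar^2/m)[n/\zeta(3/2)]^{2/3}$. For a given atom and density, the container is one of the few things left to vary. Its shape does not affect the limiting critical density if it is convex and large in all directions [1]. Films, which keep one dimension small in a macroscopic sample, are therefore the natural place to look for a higher $T_c$.

Travaglino and Zaccone [2] modelled a film by discarding plane waves with $k<2\pi|\cos\theta|/L$. They obtained a density of states (DOS) linear in energy and, for thin films,

$$k_BT_c=\frac{2\hbar^2}{m}\sqrt{\frac{3\pi n}{L}}.$$

To our knowledge this remains the strongest thickness law proposed for Bose–Einstein condensation (BEC) in a film. The cutoff, however, is a postulate, and an infinite film with flat hard walls has $T_c=0$ [3]. A later account [4] attributes the cutoff to variations of the thickness along the film, but does not solve the corresponding wave problem.

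Three questions thus remain. Does an actual film obey the $L^{-1/2}$ law? Can a film do better? What is the limit?

Here we answer them by treating the variable thickness exactly. The main results are the critical line (11), the enhancement laws (20) and (25), and the sharp ceiling (27). Interactions are treated in Sec. VII, and related work is discussed in Sec. VIII.

## II. Theoretical framework

### A. Confinement geometry

We set $\hbar^2/2m=k_B=1$, except in final formulas, and write $\beta=1/T$ and $\lambda^2=4\pi\beta$. The film is

$$\Omega=\{(x,z):\ x\in RD,\ 0<z<w(x)\},\tag{1}$$

where $D$ is a bounded convex planar domain containing the origin. The thickness $w$ is continuous up to the edge, with $0<w\le L$ inside. The film has volume $V$ and contains on average $N=nV$ spinless bosons in the grand canonical ensemble. The thermodynamic limit is $R\to\infty$ at fixed $L,n,T$.

Let $H=-\nabla^2$ with Dirichlet conditions have eigenvalues $E_1<E_2\le\dots$. Define

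$$\epsilon_0=\frac{\pi^2}{L^2},\qquad W=\frac{\pi^2}{w^2}-\epsilon_0,\qquad \theta(u)=\sum_{j\ge1}e^{-uj^2},\qquad b(u)=\frac1{e^u-1}.\tag{2}$$

Since $\Omega$ lies in a slab of thickness $L$, we have $E_1>\epsilon_0$.

We call the film *graded* if $w(x)=Lh(x/R)$ for a fixed profile $h$ with $\max h=1$. Brackets $\langle\cdot\rangle$ denote the average over the base, and $\bar w=\langle w\rangle$.

### B. Two inequalities valid for every film

Extend a wavefunction by zero to $0<z<L$. On each vertical line, $\int|\partial_z\psi|^2dz\ge(\pi^2/w^2)\int|\psi|^2dz$. Applying this to a fraction $1-\kappa$ of the transverse energy, with $0<\kappa<1$, gives the form inequality

$$H-\epsilon_0\ \ge\ \big[-\nabla_x^2+(1-\kappa)W\big]+\kappa\big[-\partial_z^2-\epsilon_0\big].\tag{3}$$

The right side is separable. Its second bracket has eigenvalues $(j^2-1)\epsilon_0$.

We also use Simon's sliced Golden–Thompson inequality [5]. For a continuous confining potential $U\ge0$,

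$$\mathrm{Tr}\,e^{-t(-\nabla^2+U)}\le\frac1{4\pi t}\int d^2x\ \mathrm{Tr}_z\,e^{-t(-\partial_z^2+U(x,\cdot))}.$$

Take $U=C\,\mathrm{dist}(\cdot,\Omega)^2$. By the min–max principle, the left side is at least $\mathrm{Tr}\,e^{-tH}$. Monotone convergence as $C\to\infty$ then gives

$$\mathrm{Tr}\,e^{-tH}\le\frac1{4\pi t}\int_{RD}\theta\!\left(\frac{\pi^2t}{w(x)^2}\right)d^2x.\tag{4}$$

Neither inequality assumes slow variation.

### C. Definition of the condensate

Let $\gamma$ be the one-body density matrix. The condensate fraction is the weight of its highly occupied orbitals,

$$f_0=\lim_{M\to\infty}\lim_{R\to\infty}N^{-1}\,\mathrm{Tr}\,\gamma\,\mathbf 1(\gamma>M).\tag{5}$$

In one-sided bounds, the inner limit is read as an upper or lower limit. We define $T_c$ as the supremum of temperatures with $f_0>0$. This definition allows generalized condensation [6]. Occupation of a single state is established in Sec. IV C.

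## III. Density of states

Consider a graded film and tile the plane with squares $Q$ of side $\ell$. Over each square inside $RD$, the film contains a box of height $w_Q=\min_Qw$. Adding hard walls raises all eigenvalues, so

$$\mathrm{Tr}\,e^{-tH}\ge\theta(\pi^2t/\ell^2)^2\sum_Q\theta(\pi^2t/w_Q^2).\tag{6}$$

As $R\to\infty$ the sum is a Riemann sum. As $\ell\to\infty$ afterwards, $\theta(\pi^2t/\ell^2)^2/\ell^2\to1/4\pi t$. Thus (4) and (6) agree in the limit:

$$Z(t)\equiv\lim_{R\to\infty}\frac{\mathrm{Tr}\,e^{-t(H-\epsilon_0)}}V=\frac{e^{t\epsilon_0}\langle\theta(t\epsilon_0/h^2)\rangle}{4\pi t\,L\langle h\rangle}.\tag{7}$$

A single box near the maximum of $h$ shows in the same way that $E_1\to\epsilon_0$.

Let $A(q)$ be the fraction of the base on which $h>q$. Equation (7) is the Laplace transform of the following DOS per unit volume, with $\epsilon=E-\epsilon_0$:

$$g(\epsilon)=\frac1{4\pi L\langle h\rangle}\sum_{j\ge1}A\!\left(\frac j{\sqrt{1+\epsilon/\epsilon_0}}\right).\tag{8}$$

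At high energy this approaches the bulk DOS $\sqrt\epsilon/4\pi^2$. For $\epsilon<3\epsilon_0$, only $j=1$ contributes.

As an example, take $h=(1+3|x|^2)^{-1/2}$ on the unit disc. Then $\langle h\rangle=2/3$, and $A(q)=(q^{-2}-1)/3$ for $1/2\le q\le1$. In physical units,

$$g(\epsilon)=\frac{Lm^2}{2\pi^3\hbar^4}\,\epsilon\qquad(\epsilon<3\epsilon_0).\tag{9}$$

This lens has exactly the low-energy DOS of Ref. [2], including the prefactor.

## IV. BEC critical temperature under confinement

### A. Solution scheme

Suppose that the limit $Z(t)=\int e^{-t\epsilon}dG(\epsilon)$ exists for all $t>0$ and that $E_1\to\epsilon_0$. The standard saturation argument [6] gives

$$f_0=\Big(1-\frac{n_c}n\Big)_+,\qquad n_c(T)=\int b(\beta\epsilon)\,dG(\epsilon)=\sum_{k\ge1}Z(k\beta).\tag{10}$$

Indeed, at fixed $\mu<\epsilon_0$ the density converges to a continuous increasing function of $\mu$ with supremum $n_c$. If $n<n_c$, then $\mu$ stays away from $\epsilon_0$ and all occupations are bounded. If $n\ge n_c$, then $\mu\to\epsilon_0$. The levels with occupation at most $M$ are those with $E_i-\mu\ge T\ln(1+1/M)$. Their limiting density tends to $n_c$ as $M\to\infty$.

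### B. Evaluation of the Bose integral

Inserting (7) into (10) and summing over $k$ gives the critical line of a graded film at every thickness:

$$\boxed{\ n=\frac{mk_BT_c}{2\pi\hbar^2L\langle h\rangle}\sum_{j\ge1}\left\langle-\ln\left[1-\exp\left(-\frac{\pi^2\hbar^2(j^2/h^2-1)}{2mL^2k_BT_c}\right)\right]\right\rangle\ }\tag{11}$$

At fixed temperature, the terms $j\ge2$ have a bounded sum, and the $j=1$ integrand is $-\ln(1-h)+O(1)$. When $n_c$ is finite, it increases continuously from $0$ to $\infty$ with $T$. Therefore

$$T_c>0\iff\langle|\ln(1-h)|\rangle<\infty,\tag{12}$$

and in that case $T_c$ is the unique root of (11). A flat film fails this criterion.

For films that are not graded, (4) still gives, at every finite size,

$$\sum_i b\big(\beta(E_i-\epsilon_0)\big)\le Vn_c(T),\tag{13}$$

where $n_c$ is that of a graded film with the same distribution of $w/L$. Suppose $E_1\to\epsilon_0$. Since $\mu<E_1$, levels with $E_i\ge\epsilon_0+\delta$ have occupation at most $[1+o(1)]\,b(\beta(E_i-\epsilon_0))$, uniformly for fixed $\delta>0$. For $n>n_c$, (13) also forces $\mu>\epsilon_0$, and so $f_0\ge1-n_c/n$.

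Hence (11) is a lower bound on $T_c$ for *any* spatial arrangement of the given thicknesses for which $E_1\to\epsilon_0$.

### C. Occupation of the ground state

Assume that $h$ reaches its maximum only at the origin, where $1-h(x)=P(x)[1+o(1)]$. Here $P$ is continuous, positive for $x\ne0$, and homogeneous of degree $p>0$. This covers lenses, cones and cusps.

Take $L$ as the unit of length and put $\omega=R^{-2p/(p+2)}$ and $y=\sqrt\omega\,x$. Let $e_1<e_2$ be the lowest eigenvalues of $-\nabla_y^2+2\epsilon_0P(y)$ in the plane.

For any $C,\kappa>0$ and large $R$, we have $W/\omega\ge(1-\kappa)\min(2\epsilon_0P(y),C)$ throughout the base. Insert this in (3), whose transverse gap $3\kappa\epsilon_0$ is much larger than $\omega$. Letting $R\to\infty$, then $C\to\infty$ and $\kappa\to0$, gives

$$\liminf\,(E_2-\epsilon_0)/\omega\ge e_2.$$

To bound $E_1$ from above, take a real, smooth, compactly supported $u(y)$, and a smooth $\tilde P$ with $P<\tilde P<P+\kappa$ on its support. For large $R$, $\tilde w=1-\omega\tilde P(y)$ lies below $w$ there. We may thus use the trial state $u\chi$, with $\chi=\sqrt{2/\tilde w}\,\sin(\pi z/\tilde w)$ for $z<\tilde w$ and zero above.

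The cross term in the kinetic energy vanishes because $\int\chi^2dz=1$. Also $\int|\nabla_x\chi|^2dz=O(\omega^3)$ and $\pi^2/\tilde w^2-\epsilon_0=2\epsilon_0\omega\tilde P+O(\omega^2)$. Optimizing over $u$ and $\kappa$ yields $\limsup\,(E_1-\epsilon_0)/\omega\le e_1$.

Consequently, for large $R$,

$$E_i-E_1\ge c_1(E_i-\epsilon_0)\quad(i\ge2),\qquad c_1=\tfrac12(1-e_1/e_2).\tag{14}$$

Each excited level has occupation $N_i\le T/(E_i-E_1)$. Using (14) and then (4),

$$\frac1V\sum_{i\ge2,\ E_i<\epsilon_0+\delta}N_i\le\frac{eT}{c_1V}\int_{1/\delta}^\infty\mathrm{Tr}\,e^{-t(H-\epsilon_0)}dt\le\frac{eT}{c_1}\int_{1/\delta}^\infty Z(t)\,dt.\tag{15}$$

By (8), $Z(t)=O(t^{-1-2/p})$ at large $t$, so the right side is $O(\delta^{2/p})$. The excited levels therefore contribute nothing to $f_0$. The whole condensate is in the ground state: $N_1/N\to f_0$.

## V. Analytical solutions

### A. From the bulk to strong confinement

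Put $\tau=\epsilon_0/T$ and $\vartheta(u)=2\sqrt{u/\pi}\,\theta(u)$. Equations (7) and (10) become

$$n_c\lambda^3=\sum_{k\ge1}\frac{\Phi(k\tau)}{k^{3/2}},\qquad\Phi(u)=e^u\frac{\langle h\,\vartheta(u/h^2)\rangle}{\langle h\rangle}.\tag{16}$$

Poisson summation gives

$$\vartheta(u)=1-\sqrt{u/\pi}+2\sum_{l\ge1}e^{-\pi^2l^2/u},\tag{17}$$

so $\Phi(0^+)=1$.

For the paraboloid $h=1-|x|^2$ on the unit disc, $h$ is uniformly distributed, and $\Phi$ equals $\Phi_1(u)=ue^u\int_u^\infty\vartheta(v)v^{-2}dv$. Differentiation gives $\Phi_1'=-(1+u)e^uJ$, where

$$J=\frac{\vartheta(u)}{u(1+u)}-\int_u^\infty\frac{\vartheta(v)}{v^2}dv,\qquad J'=\frac{\vartheta'+u\vartheta/(1+u)}{u(1+u)}.\tag{18}$$

The derivative $J'$ is negative everywhere:

- For $u\ge1$, the defining series gives $-\vartheta'/\vartheta>1-1/2u\ge u/(1+u)$.
- For $u\le1$, (17) gives $-\vartheta'>1/(2\sqrt\pi)-0.002>0.28$, whereas $u\vartheta/(1+u)\le\sqrt u\,\vartheta/2\le\sqrt\pi/8+10^{-4}<0.23$.

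Since $J(\infty)=0$, we have $J>0$, and $\Phi_1$ is strictly decreasing.

Now let $h$ have any nonincreasing probability density on $[0,1]$, as it does for $h=1-|x|^p$ with $p\le2$. Such a density is a mixture of uniform densities on intervals $[0,q]$ with $q\le1$. Then $\Phi$ is an average of the functions $e^{-u(q^{-2}-1)}\Phi_1(u/q^2)$, each of which is strictly decreasing.

For these films, (16) shows that $T_c$ exceeds $T_{c,\infty}$ at every thickness and tends to it as $L\to\infty$. Moreover, $T_c$ rises strictly as $L$ decreases. The maximum at finite thickness suggested in Ref. [2] does not occur for the ideal gas in this class.

### B. The low-$L$ limit

Suppose the area near the maximal thickness obeys

$$A(1-u)\simeq c\,u^{s-1}\quad(u\to0),\qquad s>1,\tag{19}$$

where $\simeq$ means that the ratio tends to one. By (8),

$$g(\epsilon)\simeq\frac{c}{4\pi L\langle h\rangle}\Big(\frac\epsilon{2\epsilon_0}\Big)^{s-1}\qquad(\epsilon/\epsilon_0\to0).$$

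At all energies, $Lg\le C[(\epsilon/\epsilon_0)^{s-1}+(\epsilon/\epsilon_0)^{s-1/2}]$. Dominated convergence therefore applies to the Bose integral as $\tau\to\infty$. Since $n_cL^3$ is a positive decreasing function of $\tau$ alone, this is the limit $nL^3\to0$ on the critical line. We obtain

$$\boxed{\ k_BT_c\simeq\frac{\pi^2\hbar^2}{mL^2}\left[\frac{2\langle h\rangle\,nL^3}{\pi c\,\Gamma(s)\zeta(s)}\right]^{1/s}\ \propto\ L^{-(2-3/s)}\ }\tag{20}$$

A smooth profile with a single nondegenerate interior maximum has $s=2$, hence $T_c\propto\sqrt{n/L}$. For the lens of Eq. (9), $c=\langle h\rangle$, and (20) is precisely the formula of Ref. [2].

Sharper profiles do better. For $h=1-|x|^p$ on the unit disc, $c=1$, $\langle h\rangle=p/(p+2)$ and $s=1+2/p$. Thus

$$T_c\propto L^{-(4-p)/(p+2)},\qquad k_BT_c\big|_{p=1}\simeq\frac{\pi^2\hbar^2}{mL}\left(\frac n{3\pi\zeta(3)}\right)^{1/3}.\tag{21}$$

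The cone, $p=1$, exceeds the law of Ref. [2] by a diverging factor proportional to $(nL^3)^{-1/6}$. As $p$ runs from $4$ to $0$, the exponent takes every value between $0$ and $2$.

### C. Rough films

A film can be macroscopically flat and still do better than all of (21). Let $D$ be a square and

$$w(x)=L\big[1-\max_i\varphi(x/L-y_i)\big],\tag{22}$$

where the $y_i$ are Poisson points of intensity $\varrho$. The dimple shape $\varphi$ is continuous, vanishes beyond a radius $r_0$, and satisfies $0\le\varphi<1$ and $\varphi(0)>0$. Its depth may be arbitrarily small. The whole geometry scales with $L$, so we set $L=1$.

The heat trace is superadditive when the base is cut into rectangles, and by (4) it is bounded by a constant times the area. The superadditive ergodic theorem [7] shows that the trace per area converges almost surely. Its limit is at least the mean trace per area of any fixed square. Hence $Z(t)$ exists. Arbitrarily large dimple-free discs occur, so $E_1\to\epsilon_0$ and (10) applies.

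A disc of radius $r$ is free of dimples with probability at least $e^{-\varrho\pi(r+r_0)^2}$. Using its circumscribed square,

$$Z(t)\ge(2r)^{-2}\exp\big[-\varrho\pi(r+r_0)^2-j_0^2t/r^2\big],$$

where $j_0$ is the first zero of the Bessel function $J_0$. The choice $r^4=j_0^2t/\pi\varrho$ gives $\ln Z\ge-2j_0\sqrt{\pi\varrho t}\,[1+o(1)]$.

For the reverse bound we use the Donsker–Varadhan theorem [8]. Let $U$ be a sum of translates of a bounded, compactly supported, nonnegative function with positive integral, centred at planar Poisson points of intensity $\varrho'$. Then, with $\mathbb E$ the disorder average,

$$\ln\mathbb E\,e^{-t(-\nabla_x^2+U)}(0,0)\simeq-2j_0\sqrt{\pi\varrho't}\qquad(t\to\infty).\tag{23}$$

By (3) with $\kappa=1/2$, for $t\ge1$ the function $Z(t)$ is at most a constant times $\mathbb E\,e^{-t(-\nabla_x^2+W/2)}(0,0)$. Overlapping dimples do not add in $W$, so a comparison is needed before (23) can be used.

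Choose $\ell$ and $v_0>0$ small enough that $W/2\ge v_0$ on every square of side $\ell$ containing a centre. The squares $Q$ of a grid are occupied independently, with probability $\varrho'\ell^2\equiv1-e^{-\varrho\ell^2}$. For a fixed Feynman–Kac path spending time $t_Q$ in $Q$,

$$\ln\mathbb E\,e^{-\int W/2}\le\sum_Q\ln\big[1-\varrho'\ell^2(1-e^{-v_0t_Q})\big]\le-\varrho'\ell^2\sum_Q(1-e^{-v_0t_Q}).$$

Average this inequality over translations of the grid. The right side becomes $-\varrho'\int(1-e^{-v_0t_{Q+y}})\,d^2y$. This is exactly $\ln\mathbb E\,e^{-\int U}$ for the Poisson potential built from $v_0\mathbf 1_Q$. Applying (23) and letting $\ell\to0$, so that $\varrho'\to\varrho$, we conclude that

$$\ln Z(t)\simeq-2j_0\sqrt{\pi\varrho t}.\tag{24}$$

The sum $n_c=\sum_kZ(k\beta)$ has the same logarithmic asymptotics as its first term. Restoring units, as $nL^3\to0$,

$$\boxed{\ k_BT_c\simeq\frac{2\pi j_0^2\varrho\,\hbar^2}{mL^2\,\ln^2(1/nL^3)}\ }\tag{25}$$

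The depth and shape of the dimples drop out at leading order. They affect only how small $nL^3$ must be for the law to set in.

### D. Implications for high-temperature BEC

We now determine how far the enhancement can go. A flat film of thickness $w$ at $\mu=0$ holds the areal density

$$\sigma(w)=\sum_{k\ge1}\frac{\theta(\pi^2k\beta/w^2)}{4\pi k\beta}=-\frac T{4\pi}\sum_{j\ge1}\ln\big(1-e^{-\beta\pi^2j^2/w^2}\big).\tag{26}$$

Let $T_{\max}(n,w)$ be the temperature at which $\sigma(w)=nw$.

The function $w\mapsto\theta(u)$, with $u=\pi^2t/w^2$, is convex. To see this, note first that each term $e^{-v}$, with $v=uj^2$, has second derivative $2v(2v-3)e^{-v}/w^2$. This is nonnegative for $u\ge3/2$. On the other hand, Poisson summation gives

$$\theta=-\frac12+\frac1{2\sqrt{\pi t}}\sum_{l\in\mathbb Z}w\,e^{-l^2w^2/t}.$$

Here each term $we^{-v}$, with $v=\pi^2l^2/u$, has second derivative $2v(2v-3)e^{-v}/w$. This is nonnegative for $u\le2\pi^2/3$. The two ranges overlap, so $\theta$, and therefore $\sigma$, is convex in $w$.

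Dropping the factor $e^{t\epsilon_0}$ in (7) and using Jensen's inequality gives

$$n_c\bar w\ge\langle\sigma(w)\rangle\ge\sigma(\bar w).$$

Every graded film therefore has $T_c\le T_{\max}(n,\bar w)$.

The bound is sharp. Take a flat film carrying a conical cap that reaches height $L$ and covers a fraction $\eta$ of the base. Adjust the flat part to keep $\bar w$ fixed. By (12), the cap contributes $O(\eta)$ to $n_c\bar w$. Letting $\eta\to0$ and then $L\to\infty$ gives $n_c\bar w\to\sigma(\bar w)$ at every temperature. Hence, for all $n$ and $\bar w$,

$$\boxed{\ \sup_{\text{graded films of mean thickness }\bar w}T_c=T_{\max}(n,\bar w)\ }\tag{27}$$

As $n\bar w^3\to0$, only $j=1$ matters in (26), and

$$k_BT_{\max}\simeq\frac{\pi^2\hbar^2}{2m\bar w^2\ln(1/n\bar w^3)}.\tag{28}$$

A similar ceiling holds without slow variation. Any film with $w\ge w_{\min}$ contains a flat film of that thickness. If $\sigma(w_{\min})>n\bar w$, this inner film already holds more than $N$ particles at some fixed $\mu<0$, for large $R$. By domain monotonicity the true chemical potential is lower still, so all occupations are bounded and $f_0=0$. Thus

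$$T_c\le T_{\max}(n\bar w/w_{\min},\,w_{\min}).$$

The rough film (22) is within one logarithm of this bound.

## VI. Heat capacity and condensate fraction

Below $T_c$, the energy density of a graded film is $n\epsilon_0+\int\epsilon\,g(\epsilon)\,b(\beta\epsilon)\,d\epsilon$. Together with (8) and (10), this determines the heat capacity and condensate fraction at all thicknesses. Under (19), the same dominated convergence as in Sec. V B gives, for $nL^3\to0$ at fixed $T/T_c<1$,

$$\frac C{Nk_B}\to s(s+1)\frac{\zeta(s+1)}{\zeta(s)}\Big(\frac T{T_c}\Big)^s,\qquad f_0\to1-\Big(\frac T{T_c}\Big)^s.\tag{29}$$

The $T^2$ laws of Ref. [2] are the case $s=2$. In general, the heat-capacity exponent fixes the thickness exponent through $\alpha=2-3/s$, which gives a test with no free parameter.

## VII. Effect of interactions

Consider hard spheres of diameter $a$ whose centres lie in a graded film obeying (19). Let the parameters vary so that

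$$nL^3\to0,\qquad a/\lambda\to0,\qquad T/T_c\to\xi\in(0,\infty),$$

where $T_c$ is the ideal value. By (20), the second condition is automatic if $a/L$ stays bounded. We write $\mathrm{Lim}$ for $R\to\infty$ followed by this limit, with upper or lower limits understood.

### A. Pressure and chemical potential

Put $K=\beta(H-\epsilon_0)$ and $\nu=\beta(\mu-\epsilon_0)$. Let $\Psi_a(\nu)$ be the logarithm of the grand partition function divided by $N$.

By Sec. V B, the eigenvalue counting measure of $K$, divided by $N$, converges to $\xi^sv^{s-1}dv/\Gamma(s)\zeta(s)$, with a polynomial bound on its density. For $\nu<0$ the ideal gas therefore has

$$\mathrm{Lim}\,\Psi_0(\nu)=\Psi(\nu)\equiv\xi^s\,\mathrm{Li}_{s+1}(e^\nu)/\zeta(s).$$

Define $\Psi(0)$ by continuity, and set $\Psi=\infty$ for $\nu>0$. We first show that $\mathrm{Lim}\,\Psi_a=\Psi$ for $\nu\ne0$. Since $\Psi_a\le\Psi_0$, only a lower bound is needed.

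Use boxes as in Sec. III, now of side $\ell\lambda$ and separated by corridors of width $a$. In each box, keep only states in the lowest transverse mode that vanish when two particles are within lateral distance $a$. These states describe planar hard discs. Let $p_{\ell,\eta}(y)\ge0$ be the logarithm of their partition function per unit area, for diameter $\eta$ and fugacity $e^y$, in units $\lambda=1$. Whenever $a/\lambda\le\eta$,

$$\liminf_{R\to\infty}\Psi_a(\nu)\ge\frac{\ell^2}{(\ell+\eta)^2}\,\frac{\langle p_{\ell,\eta}(\nu-\beta W)\rangle}{n\bar w\lambda^2}.\tag{30}$$

By (19) and (20), the distribution of $v=\beta W$ over the base, divided by $n\bar w\lambda^2$, converges on bounded intervals to $\xi^sd(v^{s-1})/\Gamma(s)\zeta(s)$. The integrand is continuous and nonnegative, so

$$\mathrm{Lim}\,\Psi_a(\nu)\ge\frac{\ell^2}{(\ell+\eta)^2}\,\frac{\xi^s}{\Gamma(s)\zeta(s)}\int_0^\infty p_{\ell,\eta}(\nu-v)\,d(v^{s-1}).$$

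Now let $\eta\to0$. The sets $x_i=x_j$ have codimension two, so smooth functions vanishing near them are dense in the free form domain. Every many-body level thus decreases to its ideal value, and $p_{\ell,\eta}\uparrow p_{\ell,0}$.

As $\ell\to\infty$, $p_{\ell,0}(y)$ tends to $\mathrm{Li}_2(e^y)$ for $y<0$ and to $\infty$ for $y>0$. Fatou's lemma gives $\mathrm{Lim}\,\Psi_a\ge\Psi$, as required.

The physical value $\nu_a$ maximizes the concave function $F_a=\nu-\Psi_a$. The limit $F=\nu-\Psi$ has a unique maximizer $\nu_*$. It is zero for $\xi\le1$, and otherwise solves $\xi^s\mathrm{Li}_s(e^{\nu_*})=\zeta(s)$. Concavity gives $\nu_a\to\nu_*$. Since $\Psi_a$ is increasing, it follows also that $F_a(\nu_a)\to F(\nu_*)$.

### B. Occupation numbers

Fix $\delta>0$ and put $\Pi=\mathbf 1(K\ge\delta)$. Let $0\le B\le\Pi$ be a one-body operator, and take $|r|\le\delta/2$ and $\nu<0$.

Use the hard-sphere Gibbs state as a trial state for the ideal gas with one-body operator $K-\nu-rB$. The Gibbs variational principle gives

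$$r\,\mathrm{Tr}\,\gamma B\le N[F_a(\nu_a)-F_0(\nu)]+\int_0^r\mathrm{Tr}\big[B\,b(K-\nu-r'B)\big]dr'.\tag{31}$$

After division by $N$, the first term vanishes under $\mathrm{Lim}$ followed by $\nu\uparrow\nu_*$.

First choose $B=\Pi$, and let $r\to0$ from both sides. Then $\mathrm{Tr}\,\gamma\Pi/N$ has the same limit as in the ideal gas, so

$$\lim_{\delta\to0}\mathrm{Lim}\ N^{-1}\mathrm{Tr}\,\gamma(1-\Pi)=(1-\xi^s)_+.\tag{32}$$

Next let $S=\mathbf 1(\gamma>M)$, whose rank is at most $N/M$, and choose $B=\Pi S\Pi$ and $r=\delta/2$. On the range of $\Pi$ we have $K-\nu-r'B\ge\delta/2$. Hence (31) gives $\mathrm{Lim}\,\mathrm{Tr}\,\gamma B/N\le b(\delta/2)/M$.

The inequality $\gamma\le M+\gamma S$ and the Hilbert–Schmidt triangle inequality give

$$\mathrm{Tr}\,\gamma(1-\Pi)-M\,\mathrm{Tr}(1-\Pi)\ \le\ \mathrm{Tr}\,\gamma S\ \le\ \Big(\sqrt{\mathrm{Tr}\,\gamma(1-\Pi)}+\sqrt{\mathrm{Tr}\,\gamma B}\Big)^2.$$

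Here $\mathrm{Lim}\,\mathrm{Tr}(1-\Pi)/N=O(\delta^s)$. On the left, let $\delta\to0$ at fixed $M$. On the right, let $M\to\infty$ and then $\delta\to0$. With (32), we find

$$\lim_{M\to\infty}\mathrm{Lim}\ N^{-1}\mathrm{Tr}\,\gamma\,\mathbf 1(\gamma>M)=(1-\xi^s)_+.\tag{33}$$

Highly occupied orbitals thus appear at the enhanced temperature (20), even though the volume is sent to infinity at fixed $a>0$. Equation (33) describes a quasi-condensate. It does not assert long-range order at fixed $a$, where a Berezinskii–Kosterlitz–Thouless transition is expected instead.

## VIII. Comparison with similar systems

The enhancement has a simple origin. Transverse zero-point energy drives particles towards the thickest parts of the film, so the local density there exceeds the mean density $n$. The same effect traps photons between curved mirrors [9].

Once the DOS is a power law, the Bose integrals in (20) and (29) are those of a planar power-law trap [10]. The scaling argument behind (14) is familiar from the spectral theory of thin domains [11]. What is added here is the controlled thermodynamic limit of the three-dimensional film with all subbands, the monotonicity in $L$, and the optimization over profiles.

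Exner and Zagrebnov [12] showed that a geometrically induced bound state produces condensation in a deformed tube, with an energy scale inversely proportional to the squared radius. The capped film of Sec. V D uses the same idea. Equation (27) shows that it is optimal and gives the exact temperature.

Other shape effects have been studied in finite cavities [13] and in exponentially anisotropic flat boxes [14]. These works do not concern a laterally infinite film of fixed thickness.

Condensation caused by a Lifshitz tail goes back to Kac and Luttinger and was developed in Ref. [15]. Such tails are also known for strips of random width [16]. Equation (25) rests on this mechanism and on (23). Inequality (3) and the grid comparison carry the exact constant over to a three-dimensional film with a rough wall.

Finally, deducing occupation numbers from free-energy bounds, as in Sec. VII, is an established strategy for dilute gases [17].

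## IX. Conclusion

We have derived the condensation temperature of hard-wall films without a momentum cutoff. At fixed mean density, the thin-film laws are:

| Film | $T_c$ under strong confinement |
|---|---|
| Flat | $0$ |
| Smooth lens | $\propto L^{-1/2}$, the law of Ref. [2] |
| Cone | $\propto L^{-1}$ |
| Peak of order $p$ | $\propto L^{-(4-p)/(p+2)}$ |
| Random dimples | $\propto L^{-2}/\ln^2(1/nL^3)$ |
| Supremum over graded films | $\propto\bar w^{-2}/\ln(1/n\bar w^3)$ |

The attainable enhancement exponent is therefore $2$, up to logarithms, rather than $1/2$. Two questions are left open: whether the rough-film condensate occupies a single orbital, and where the superfluid transition lies at fixed interaction strength.
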